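\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\lcm}{lcm}

\numberwithin{equation}{section}

\begin{document}
\title{On the largest prime divisor of $n!+1$ for every $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $P(m)$ for the largest prime divisor of $m$. We prove that $P(n!+1)>n+cn^{1/8}$ for every large $n$, with an absolute constant $c>0$. The previous bound valid for all $n$, due to Luca and Shparlinski, was $n+(1/4+o(1))\log n$. Our bound also holds for $n!+f(n)$, where $f$ is any nonzero integer polynomial, and for the Euclid numbers. We show moreover that for every large $n$, almost all of the integers $n!+1,\ldots,n!+n$ have a prime divisor larger than $n^{9/8-\varepsilon}$. These results follow from an inequality of $abc$ type for factorials, which we deduce from the recent zero-free half-plane for Hecke $L$-functions over $\mathbb{Q}(\sqrt{-3})$.
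\end{abstract}

\maketitle

\section{Introduction}

Every prime divisor of $n!+1$ is larger than $n$. How much larger must the largest one be? Let $P(m)$ be the largest prime divisor of an integer $m>1$. One expects that $P(n!+1)/n\rightarrow+\infty$, and Murty and Wong \cite{MW02} derived this from the $abc$ conjecture.

The unconditional results are of two kinds. Those of the first kind concern \emph{some} $n$ and are proved by averaging. Erd\H{o}s and Stewart \cite{ES76} found that $\limsup_{n\rightarrow+\infty}P(n!+1)/n$ exceeds $2$. This was raised to $5/2$ by Luca and Shparlinski \cite{LS05}, to $11/2$ by Stewart \cite{Ste04}, and to $1+9\log2$ by Lai \cite{Lai21}. The papers \cite{LS05,Lai21} treat $n!+f(n)$ for any nonzero $f(X)\in\mathbb{Z}[X]$.

Results of the second kind concern \emph{every} $n$, as the conjecture does. Here the trivial bound has been improved only by a logarithm. Erd\H{o}s and Stewart obtained $P(n!+1)>n+(1+o(1))\log n/\log\log n$, and the best bound known to us is
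\begin{equation}\label{LS}
P(n!+1)>n+\left(\frac14+o(1)\right)\log n,
\end{equation}
from \cite{LS05}. The difficulty is that $n!+1$ might be a product of high powers of the first few primes after $n$. Luca \cite{Luc01} settled the case of two primes. Linear forms in logarithms cannot handle even $\log n$ primes, because the estimates depend exponentially on the number of logarithms.

In this paper, we replace the logarithm in \eqref{LS} by a power of $n$. We write $n\#$ for the product of the primes up to $n$, and put
\[ \mathcal{N}_n=\{\,n!,\ n\#,\ \lcm(1,2,\ldots,n)\,\}. \]

\begin{theorem}\label{thm1}
There are absolute constants $c>0$ and $n_0$ with the following property. If $n\geqslant n_0$, $N\in\mathcal{N}_n$, and $a$ is an integer with $1\leqslant|a|\leqslant\exp(cn^{1/8})$, then
\[ P(N+a)>n+cn^{1/8}. \]
In particular, for any $f(X)\in\mathbb{Z}[X]\setminus\{0\}$ and all $n$ sufficiently large in terms of $f$,
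\[ P(n!+f(n))>n+cn^{1/8}. \]
\end{theorem}

If $n$ remains arbitrary but the shift varies, we gain a power of $n$ in the ratio $P(n!+a)/n$ itself.

\begin{theorem}\label{thm2}
For $n\geqslant n_0$, $N\in\mathcal{N}_n$ and any real $L>0$, we have
\[ \#\{a\in\mathbb{Z}:~1\leqslant|a|\leqslant n,~P(N+a)\leqslant n+L\}\ll\frac{L}{n^{1/8}}, \]
with an absolute implied constant. In particular, for $\lambda>1$ and $\varepsilon>0$, the inequality $P(n!+a)>\lambda n$ fails for only $O(\lambda n^{7/8})$ of the integers $1\leqslant a\leqslant n$, and
\[ P(n!+a)>n^{9/8-\varepsilon} \]
fails for only $O(n^{1-\varepsilon})$ of them.
\end{theorem}

For comparison, when $N=n!$, Erd\H{o}s's argument for blocks of consecutive integers \cite{Erd55} bounds the same cardinality by $\pi(n+L)+O(1)$.

Both theorems come from a lower bound for the radical $\rad(m)$, the product of the distinct primes dividing a nonzero integer $m$.

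\begin{theorem}\label{thm3}
There is an absolute constant $c_1>0$ with the following property. Let $n\geqslant n_0$ and $N\in\mathcal{N}_n$. If $a$ and $b$ are nonzero integers with $b-a=N$ and $\gcd(a,b)\leqslant N^{1/7}$, then
\[ \log\rad(ab)\geqslant c_1n^{1/8}. \]
In particular, $\rad(n!+1)\geqslant\exp(c_1n^{1/8})$.
\end{theorem}

General bounds towards the $abc$ conjecture, such as the subexponential one in \cite{Pas26}, give no information here, since $\rad(n!)$ is already exponential in $n$. Theorem \ref{thm3} also shows that many primes are needed in the situation described after \eqref{LS}.

\begin{corollary}\label{cor4}
Let $n\geqslant n_0$ and $N\in\mathcal{N}_n$. If all prime divisors of $N+1$ are among the $k$ smallest primes greater than $n$, then $k\gg n^{1/8}/\log n$.
\end{corollary}

The idea of the proof is to look at the cubic residue character attached to $n!+1$. Its conductor is controlled by $\rad(n!+1)$, however large the exponents in the factorization may be. On the other hand, the character takes the value $1$ above every prime $\ell\leqslant n$ other than $3$, because $n!+1\equiv1\pmod{\ell}$. A zero-free half-plane allows this only if the conductor is large. We use cubes because the quadratic character is trivial when $n!+1$ is a square, which is Brocard's equation, whereas cubes can be excluded by an elementary argument for all the shifts that we consider.

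The deduction is short, and its one deep input is the quasi-Riemann hypothesis from OpenAI's preprint \cite{OAI26}, quoted as Lemma \ref{lem1}. We do not reprove it; the accompanying repository reports a Lean formalization of the statement. The other ingredients are classical. The passage from zeros to small nonresidues is Ankeny's method \cite{Ank52}; see \cite[Chapter 9]{Mon94} for general zero-free regions and \cite{BLSW96} for related conditional bounds for pseudopowers. The exclusion of cubes adapts an argument of Erd\H{o}s and Obl\'ath \cite{EO37}. Residue conditions at the primes dividing $n!$ were used for a fixed character in work on $n!+A=y^2$; see \cite{Dab96}. The step which appears to be new is to let the character depend on the unknown factorization, and to read off information about that factorization from the conductor.

Our proofs work for any zero-free half-plane $\operatorname{Re}s>1-\delta$ with $1/8\leqslant\delta\leqslant1/2$, and then give the exponent $\delta$ in place of $1/8$. So the small refinements of \cite{OAI26} in \cite{Liu26,XS26} carry over. The generalized Riemann hypothesis gives
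\[ P(n!+f(n))>n+c\sqrt{n} \]
for all large $n$, and the exponent $3/2$ in place of $9/8$ in Theorem \ref{thm2}. A proof of a sufficient form of that hypothesis has been announced in \cite{ERH26}; we have not checked it and do not use it.

We do not prove that $P(n!+1)/n\rightarrow+\infty$, and cubic residue conditions alone cannot do so. Indeed, for large $n$ there are more primes in $(n,2n]$ than there are primes $\ell\leqslant n$ with $\ell\equiv1\pmod3$. By linear algebra over $\mathbb{F}_3$, some non-cube composed of primes in $(n,2n]$ is therefore a cube modulo every prime up to $n$.

\bigskip

\section{Preliminary lemmas and notation}\label{Sect2}

The letters $p$ and $\ell$ denote rational primes. Let $F=\mathbb{Q}(\sqrt{-3})$. We write $\mathfrak{a}$ for a nonzero ideal of its ring of integers, $\mathfrak{l}$ for a nonzero prime ideal, and $\Nm\mathfrak{a}$ for the absolute norm. We put $\Lambda(\mathfrak{a})=\log\Nm\mathfrak{l}$ if $\mathfrak{a}=\mathfrak{l}^k$ with $k\geqslant1$, and $\Lambda(\mathfrak{a})=0$ otherwise. All implied constants are absolute, and ``large'' means larger than an absolute constant.

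\begin{lemma}[OpenAI \cite{OAI26}]\label{lem1}
If $\psi$ is a Hecke character of $F$ of finite order, then $L(s,\psi)$ has no zero in the half-plane $\operatorname{Re}s>7/8$.
\end{lemma}

\begin{proof}
This is the first assertion of the main theorem (Theorem 1.1) of \cite{OAI26}.
\end{proof}

For the rest of the paper, $\delta\in[1/8,1/2]$ is a number such that
\begin{equation}\label{delta}
L(s,\psi)\neq0\quad\text{for }\operatorname{Re}s>1-\delta\text{ and every Hecke character $\psi$ of $F$ of order $3$.}
\end{equation}
By Lemma \ref{lem1} we may take $\delta=1/8$. We prove all the results with $n^{\delta}$ in place of $n^{1/8}$.

We fix once and for all a smooth function $w\geqslant0$, supported in $[1/2,1]$, with $\int w(t)\,dt=1$. Its Mellin transform $\widehat{w}(s)=\int_0^{\infty}w(t)t^{s-1}\,dt$ is entire, and integration by parts gives
\begin{equation}\label{decay}
\widehat{w}(s)\ll(1+|s|)^{-2}\qquad(-1/2\leqslant\operatorname{Re}s\leqslant2).
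\end{equation}
By the prime ideal theorem for $F$,
\begin{equation}\label{PIT}
\sum_{\mathfrak{a}}\Lambda(\mathfrak{a})\,w\left(\frac{\Nm\mathfrak{a}}{x}\right)=(1+o(1))x\quad\text{as }x\rightarrow+\infty.
\end{equation}

The next estimate is standard. We include the proof because our conductors are far larger than $x$, so that uniformity is essential.

\begin{lemma}\label{lem2}
Let $\psi$ be a primitive Hecke character of $F$ of order $3$ and conductor $\mathfrak{f}$, and put $q=3\Nm\mathfrak{f}$. Then for every $x\geqslant2$,
\[ \sum_{\mathfrak{a}}\Lambda(\mathfrak{a})\psi(\mathfrak{a})\,w\left(\frac{\Nm\mathfrak{a}}{x}\right)\ll x^{1-\delta}\log q. \]
\end{lemma}

\begin{proof}
The function $\xi(s,\psi)=q^{s/2}(2\pi)^{-s}\Gamma(s)L(s,\psi)$ is entire of order $1$, and equals a constant multiple of $\xi(1-s,\overline{\psi})$. Its zeros $\rho$ lie in $0<\operatorname{Re}s<1$. The only other zero of $L(s,\psi)$ with $\operatorname{Re}s\geqslant-1/2$ is a simple zero at $s=0$. By \cite[Proposition 5.7]{IK04}, counting with multiplicity,
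\begin{equation}\label{zeros}
\#\{\rho:~|\operatorname{Im}\rho-T|\leqslant1\}\ll\log\big(q(|T|+3)\big)\qquad(T\in\mathbb{R}).
\end{equation}
The partial fraction formula in the same proposition shows that there are arbitrarily large $T$ for which $(L'/L)(\sigma\pm iT,\psi)\ll\log^2(qT)$, uniformly for $-1/2\leqslant\sigma\leqslant2$. On the line $\operatorname{Re}s=-1/2$, the functional equation and Stirling's formula give
\[ \frac{L'}{L}(s,\psi)=\log\frac{4\pi^2}{q}-\frac{\Gamma'}{\Gamma}(s)-\frac{\Gamma'}{\Gamma}(1-s)-\frac{L'}{L}(1-s,\overline{\psi})\ll\log\big(q(|s|+3)\big). \]

By Mellin inversion, the sum in the lemma is
\[ -\frac{1}{2\pi i}\int_{\operatorname{Re}s=2}\frac{L'}{L}(s,\psi)\,\widehat{w}(s)x^s\,ds. \]
We move the line of integration to $\operatorname{Re}s=-1/2$. By \eqref{decay}, the horizontal integrals at the heights $\pm T$ above tend to zero, and the sum equals
\[ -\sum_{\rho}\widehat{w}(\rho)x^{\rho}-\widehat{w}(0)+O(x^{-1/2}\log q). \]
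Finally, \eqref{delta}, \eqref{decay} and \eqref{zeros} give
\[ \sum_{\rho}|\widehat{w}(\rho)x^{\rho}|\ll x^{1-\delta}\sum_{j\geqslant0}\frac{\log(q(j+3))}{(j+1)^2}\ll x^{1-\delta}\log q. \qedhere \]
\end{proof}

We now turn congruences modulo small primes into a lower bound for a radical. Note that the sizes of $a$ and $b$ play no role.

\begin{lemma}\label{lem3}
There is an absolute constant $c_1>0$ such that the following holds for all large $x$. Let $a$ and $b$ be nonzero integers such that $b/a$ is not the cube of a rational number, and suppose that every prime $\ell\leqslant x$ divides $b-a$. Then
\[ \log\rad(ab)\geqslant c_1x^{\delta}. \]
\end{lemma}

\begin{proof}
Put $R=\rad(ab)$. Since $\pm1$ are cubes, $R\geqslant2$. The integer $a^2b=a^3(b/a)$ is not a cube, so $X^3-a^2b$ is irreducible over $\mathbb{Q}$, and hence also over the quadratic field $F$. As $F$ contains the cube roots of unity,
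\[ K=F\big(\sqrt[3]{a^2b}\big) \]
is a cyclic cubic extension of $F$. By class field theory, a nontrivial character of $\operatorname{Gal}(K/F)$ corresponds to a primitive Hecke character $\psi$ of order $3$, and $\psi(\mathfrak{l})=1$ whenever $\mathfrak{l}$ splits completely in $K$.

We first bound the conductor $\mathfrak{f}$ of $\psi$. Its prime divisors ramify in $K$, so they divide $3ab$. At a prime not above $3$ the ramification is tame, and the exponent in $\mathfrak{f}$ is at most $1$. The exponent at the prime $(\sqrt{-3})$ depends only on the corresponding extension of $\mathbb{Q}_3(\sqrt{-3})$. This local field has finitely many extensions of degree at most $3$, so that exponent is bounded by an absolute constant. Thus $\Nm\mathfrak{f}\ll R^2$, and Lemma \ref{lem2} gives
\begin{equation}\label{upper}
\sum_{\mathfrak{a}}\Lambda(\mathfrak{a})\psi(\mathfrak{a})\,w\left(\frac{\Nm\mathfrak{a}}{x}\right)\ll x^{1-\delta}\log R.
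\end{equation}

We next evaluate the same sum directly. Let $\mathfrak{l}\nmid3ab$ be a prime ideal with $\Nm\mathfrak{l}\leqslant x$. The rational prime below $\mathfrak{l}$ is at most $x$, so $a^2b\equiv a^3\pmod{\mathfrak{l}}$. Hence $a$ is a simple root of $X^3-a^2b$ modulo $\mathfrak{l}$, and by Hensel's lemma this polynomial has a root in the completion $F_{\mathfrak{l}}$. Since $K/F$ is Galois, $\mathfrak{l}$ splits completely. Therefore $\psi(\mathfrak{l}^k)=1$ for all $k\geqslant1$.

It follows that the sums in \eqref{PIT} and \eqref{upper} differ only in the terms $\mathfrak{a}=\mathfrak{l}^k$ with $\mathfrak{l}\mid3ab$. Every prime ideal of $F$ has norm at least $3$, so at most one of its powers has norm in $[x/2,x]$. These terms thus contribute
\[ \ll\sum_{\mathfrak{l}\mid3ab}\log\Nm\mathfrak{l}\leqslant2\log(3R)\ll\log R, \]
and we obtain
\begin{equation}\label{lower}
\sum_{\mathfrak{a}}\Lambda(\mathfrak{a})\psi(\mathfrak{a})\,w\left(\frac{\Nm\mathfrak{a}}{x}\right)=(1+o(1))x+O(\log R).
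\end{equation}
Here the term $o(1)$ is the one in \eqref{PIT}, so it does not depend on $a$ or $b$. Comparing \eqref{upper} with \eqref{lower}, we find $x\ll x^{1-\delta}\log R$ for large $x$, as required.
\end{proof}

To apply Lemma \ref{lem3} we must know that $b/a$ is not a cube. For a positive integer $N$, let
\[ N^{*}=\prod_{\ell\equiv2\ (\mathrm{mod}\ 3)}\ell^{\ord_{\ell}(N)}. \]

\begin{lemma}\label{lem4}
For $N\in\mathcal{N}_n$ we have $\log N^{*}=(1/2+o(1))\log N$ as $n\rightarrow+\infty$.
\end{lemma}

\begin{proof}
If $N$ is $n\#$ or $\lcm(1,2,\ldots,n)$, the prime number theorem for progressions modulo $3$ gives $\log N\sim n$ and $\log N^{*}\sim n/2$. If $N=n!$, then $\log N\sim n\log n$. For $\ell\leqslant n$, Legendre's formula gives $\ord_{\ell}(n!)=n/\ell+O(1+n/\ell^2)$. By Mertens' theorem for progressions,
\[ \log N^{*}=n\sum_{\substack{\ell\leqslant n\\ \ell\equiv2\ (\mathrm{mod}\ 3)}}\frac{\log\ell}{\ell}+O(n)=\frac12n\log n+O(n). \qedhere \]
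\end{proof}

The following lemma uses the method of Erd\H{o}s and Obl\'ath \cite{EO37}.

\begin{lemma}\label{lem5}
Let $n$ be large and $N\in\mathcal{N}_n$. If $a$ and $b$ are nonzero integers with $b-a=N$ and $\gcd(a,b)\leqslant N^{1/7}$, then $b/a$ is not the cube of a rational number.
\end{lemma}

\begin{proof}
Put $d=\gcd(a,b)$ and suppose that $b/a$ is a cube. Since $a/d$ and $b/d$ are coprime and $-1$ is a cube, there are coprime integers $u<v$ with $a=du^3$ and $b=dv^3$. Then
\begin{equation}\label{factor}
N=d\,(v-u)(u^2+uv+v^2).
\end{equation}

No prime $\ell\equiv2\pmod3$ divides $u^2+uv+v^2$. Otherwise $u^3\equiv v^3\pmod{\ell}$, and so $u\equiv v\pmod{\ell}$, because cubing permutes $\mathbb{F}_{\ell}$. Then $\ell\mid3u^2$, and $\ell$ divides both $u$ and $v$, which is impossible. So \eqref{factor} shows that $N^{*}$ divides $d(v-u)$.

On the other hand,
\[ 4(u^2+uv+v^2)=(v-u)^2+3(u+v)^2\geqslant(v-u)^2, \]
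and \eqref{factor} gives $(v-u)^3\leqslant4N$. Therefore
\[ N^{*}\leqslant d(v-u)\leqslant N^{1/7}(4N)^{1/3}<2N^{10/21}. \]
As $10/21<1/2$, this contradicts Lemma \ref{lem4} for large $n$.
\end{proof}

Finally, we need an upper bound for the primes in a short interval.

\begin{lemma}\label{lem6}
If $n\geqslant2^9$ and $L\geqslant n^{1/9}$, then
\[ \sum_{n<p\leqslant n+L}\log p\leqslant20L. \]
\end{lemma}

\begin{proof}
By the Brun--Titchmarsh inequality of Montgomery and Vaughan \cite[Theorem 2]{MV73}, the sum has at most $2L/\log L$ terms. Since $L\geqslant2$, we have $n+L\leqslant L^9+L\leqslant L^{10}$, so each term is at most $10\log L$.
\end{proof}

\section{Proofs of the theorems}

Throughout this section $n$ is large and $N\in\mathcal{N}_n$. Every prime up to $n$ divides $N$, and in particular $\log N\geqslant n/2$. Let $c_1$ be the constant in Lemma \ref{lem3}, and put $c=c_1/50$.

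\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{lem5}, the quotient $b/a$ is not a cube. Every prime $\ell\leqslant n$ divides $b-a=N$. Hence Lemma \ref{lem3} applies with $x=n$, and gives
\begin{equation}\label{radical}
\log\rad(ab)\geqslant c_1n^{\delta}.
\end{equation}
The last assertion of the theorem is the case $a=1$, $b=n!+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $1\leqslant|a|\leqslant\exp(cn^{\delta})$. Since $\delta\leqslant1/2$ and $\log N\geqslant n/2$, we have $|a|\leqslant N^{1/7}$ and $N+a>1$. So \eqref{radical} holds with $b=N+a$. A prime $p\leqslant n$ which divides $N+a$ also divides $a$. Therefore
\[ \rad\big(a(N+a)\big)\leqslant|a|\prod_{\substack{p\mid N+a\\ p>n}}p, \]
and we deduce that
\begin{equation}\label{mass}
\sum_{\substack{p\mid N+a\\ p>n}}\log p\geqslant(c_1-c)n^{\delta}=49cn^{\delta}.
\end{equation}

Suppose that $P(N+a)\leqslant n+cn^{\delta}$. Since $\delta\geqslant1/8$ and $n$ is large, $cn^{\delta}\geqslant n^{1/9}$. By Lemma \ref{lem6}, the left side of \eqref{mass} is then at most $20cn^{\delta}$, a contradiction.

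If $f(X)\in\mathbb{Z}[X]\setminus\{0\}$, then $1\leqslant|f(n)|\leqslant\exp(cn^{\delta})$ once $n$ exceeds a constant depending on $f$. Taking $a=f(n)$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let
\[ \mathcal{A}=\{a\in\mathbb{Z}:~1\leqslant|a|\leqslant n,~P(N+a)\leqslant n+L\}. \]
Since $n\leqslant\exp(cn^{\delta})$, the preceding proof applies to every $a\in\mathcal{A}$. In particular $\mathcal{A}$ is empty if $L\leqslant cn^{\delta}$, so we may assume that $L>cn^{\delta}\geqslant n^{1/9}$.

A prime $p>n$ divides at most two of the integers $N-n,\ldots,N+n$. Summing \eqref{mass} over $a\in\mathcal{A}$ and using Lemma \ref{lem6}, we obtain
\[ 49cn^{\delta}\cdot\#\mathcal{A}\leqslant\sum_{a\in\mathcal{A}}\ \sum_{\substack{p\mid N+a\\ n<p\leqslant n+L}}\log p\leqslant2\sum_{n<p\leqslant n+L}\log p\leqslant40L. \]
Hence $\#\mathcal{A}\ll Ln^{-\delta}$. The two special cases follow on taking $L=\lambda n$ and $L=n^{1+\delta-\varepsilon}$.
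\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4}]
We may assume that $k\leqslant\sqrt{n}$. By the prime number theorem, the $k$ smallest primes greater than $n$ are then at most $2n$. Now \eqref{mass} with $a=1$ gives $k\log(2n)\geqslant49cn^{\delta}$.
\end{proof}

\end{document}
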